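# Condensation on every third shell in the GOY model with extreme hyperviscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The GOY shell model with constant energy input and damping on the outermost shell only is analyzed. Ditlevsen [Phys. Fluids 9, 1482 (1997)] found numerically that its energy collects on every third shell and that no statistical equilibrium is reached. We prove that the energy of every solution grows linearly in time, and we construct the growing state. For real velocities forced on the first shell, this state attracts an open set of initial data for any number of shells $N\ge6$. Its spectrum consists of three interlaced power laws with exponents $0.1208$, $0.4280$ and $0.6928$, given exactly by a root of $\rho^3+2\rho^2+2\rho=8$. The dissipated fraction of the energy input vanishes as $k_N^{-0.2415}$.

&nbsp;

A stationary cascade must dispose of each inviscid invariant at the rate at which it is supplied. In 2D flow this requirement, applied to energy and enstrophy, stops the forward transfer of energy [1]. Helicity is normally less restrictive, since it can be dissipated with either sign. If the damping sees only one sign, the energy has to stay in the flow, and the question becomes how it is distributed over the scales.

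The GOY model [2] is a natural setting for this question. Leveque and She [3] and Schörghofer, Kadanoff and Lohse [4] found that its inertial range is sensitive to the damping. Ditlevsen [5] simulated infinite hyperviscosity, where only the last of 20 shells is damped. He observed a steady accumulation of energy on shells 10, 13, 16 and 19, and attributed it to helicity. He compared the spectra with the slopes $-2/3$ of a helicity cascade and $-1/2$ of helicity equipartition.

Later work has concentrated on stationary states. L'vov, Procaccia and Vandembroucq [6] gave evidence that, at finite hyperviscosity, the apparent change of exponents is a finite size effect. The pile-up at a sharp cutoff has been interpreted as partial thermalization [7]. Stationary measures have been constructed for some partially damped stochastic systems, including the Sabra model with two undamped shells [8]. To our knowledge the growing state seen in [5] has not been determined. Here we compute it and prove that it is attracting in the real model.

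We use the standard parameters, with $k_n=k_02^n$. Multiplying all velocities by $i$ removes the usual factor $i$, and the model of [5] reads

$$
\dot u_n=k_n\Big(u_{n+1}u_{n+2}-\tfrac14u_{n-1}u_{n+1}-\tfrac18u_{n-2}u_{n-1}\Big)^{*}-\nu u_N\delta_{n,N}+\frac{f_0}{u_{n_0}^*}\delta_{n,n_0}.\tag{1}
$$

Here $u_n=0$ outside $1\le n\le N$, $\nu>0$, $n_0<N$ and $\varepsilon=\mathrm{Re}f_0>0$. For real $f_0$ the real velocities form an invariant subspace, which is Gledzer's original model. The Sabra model [9] contains the same subspace. We write $E=\frac12\sum|u_n|^2$ and $d_n=1-(-2)^{n-N}$.

The first result is elementary and holds for all solutions.

**(A)** *Every complex solution of (1) with $u_{n_0}(0)\neq0$ is global and satisfies*
$$\tfrac23d_{n_0}\varepsilon t\le E(t)\le E(0)+\varepsilon t .$$
*There is no invariant probability measure and no periodic orbit. If the damping is replaced by $-\nu(k_n/k_N)^pu_n$ with $0<p<\infty$, then $\liminf_{t\to\infty}E\ge 2^pd_{n_0}\varepsilon/(3\nu)$.*

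This excludes the limit cycle suggested in [5]. The main result describes what takes its place. Call shell $n$ *growing*, *steady* or *decaying* according as $n\equiv N-1$, $N$ or $N-2$ modulo 3. Let $\rho_*=1.28547\ldots$ be the positive root of

$$\rho^3+2\rho^2+2\rho=8.\tag{2}$$

The symbol $\asymp$ means equality within positive numerical factors independent of $N$, the shell numbers and all parameters.

**(B)** *Let $N\ge6$, $n_0=1$ and $f_0=\varepsilon$. There are nonzero constants $U_n$, and a nonempty open set of real initial data, for which the following limits hold as $t\to\infty$.*

| shells | limit | exponent |
|---|---|---|
| growing | $t^{-1/2}u_n\to U_n$ | $\zeta_+=\frac13\log_2\rho_*\approx0.1208$ |
| steady | $u_n\to U_n$ | $\zeta_0=\frac13\log_2\frac{8}{2+\rho_*}\approx0.4280$ |
| decaying | $t^{1/2}u_n\to U_n$ | $\zeta_-=\frac13\log_2\frac{8-2\rho_*}{\rho_*}\approx0.6928$ |

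*For $n,n'$ in the same class, $|U_n/U_{n'}|\asymp(k_n/k_{n'})^{-\zeta}$, where $\zeta$ is the exponent of that class. The limiting dissipation rate is $\nu U_N^2\asymp\varepsilon(k_N/k_1)^{-2\zeta_+}$.*

For the geometry of [5], $N=20$ and $n_0=4$, we obtain uniqueness of the profile.

**(C)** *Let $f_0=\varepsilon$, $n_0\equiv N-1 \pmod 3$ and $n_0\le N-7$. Suppose that a real solution has $t^{-1/2}u_n\to U_n>0$ on the growing shells $n\ge n_0$, and that all other shells are bounded. Then these $U_n$ are those of (B) for $N-n_0+1$ shells, with the shell numbers shifted.*

The proofs use the triple products and the ratios $u_n/u_{n+3}$ familiar from the theory of static solutions [4,10]. With the transfers $F_n=-k_n\mathrm{Re}(u_nu_{n+1}u_{n+2})$, the energy budget of a shell is

$$
\frac{d}{dt}|u_n|^2=F_{n-2}+F_{n-1}-2F_n+2\varepsilon\delta_{n,n_0}-2\nu|u_N|^2\delta_{n,N}.\tag{3}
$$

Summation gives $\dot E\le\varepsilon$. On bounded time intervals we then have $\frac{d}{dt}|u_{n_0}|^2\ge2\varepsilon-C|u_{n_0}|$. Thus $u_{n_0}$ stays away from zero and the solution is global.

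In the manner of [1], combine energy and helicity into $Q=\frac12\sum d_n|u_n|^2$. The transfers cancel in $\dot Q$ and $d_N=0$, so $\dot Q=d_{n_0}\varepsilon$ exactly. Since $0\le d_n\le3/2$, we have $E\ge\frac23Q$. For finite $p$ the same calculation gives $\dot Q\ge d_{n_0}\varepsilon-2^{1-p}\nu Q$. This proves (A).

We turn to (B), and from now on all velocities are real. The profile is found first and its stability is proved afterwards. Label the growing shells above the forced one by
$$s_j=s_0+3j,\qquad 0\le j\le m,\qquad s_0\in\{2,3,4\},\qquad s_m=N-1 .$$
When $s_0=4$, the forced shell is itself growing. Put

$$\rho_j=\frac{u_{s_j}}{u_{s_{j+1}}},\qquad g_j=F_{s_j-1},\qquad a_j=F_{s_j},\qquad b_j=F_{s_j+1}.$$

The definition of $F_n$ gives the identity $2a_j=\rho_jb_j$.

Freeze the growing shells at positive values with $0<\rho_j<4$, and ask for the other shells to be stationary. For $0\le j<m$, the budgets of shells $s_j+1$ and $s_j+2$ are $g_j+a_j=2b_j$ and $a_j+b_j=2g_{j+1}$. Hence

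$$
a_j=\frac{4g_{j+1}-g_j}{3},\qquad b_j=\frac{g_j+2g_{j+1}}3,\qquad r_j:=\frac{g_{j+1}}{g_j}=\gamma(\rho_j),\tag{4}
$$

where
$$\gamma(\rho)=\frac{2+\rho}{8-2\rho},\qquad\text{with inverse}\qquad R(r)=\frac{8r-2}{2r+1}.$$

The budgets of the lowest shells supply a boundary condition.

- If $s_0=2$, then $g_0=F_1=\varepsilon$. Put $\sigma=-2$.
- If $s_0=3$, then $F_1=\varepsilon$ and $g_0=\varepsilon/2$. Put $\sigma=4$.
- If $s_0=4$, then $F_1=2F_2=\frac43g_0$. A nonzero transfer therefore requires $u_1=4u_4$, and $g_0$ is as yet free. Put $\sigma=0$.

In each case $F_{s_0-2}=(\sigma+2)g_0/3$. By (3), the rate of increase of $u_{s_j}^2$ produced by these transfers is

$$
T_j=\frac{g_j}{3}\Big(\frac1{r_{j-1}}+7-8r_j\Big),\qquad \frac1{r_{-1}}:=\sigma,\qquad r_m:=\frac14.\tag{5}
$$

For $g_0>0$ the transfers come from actual velocities. Take $u_N=(g_m/2\nu)^{1/2}$ and descend, solving $F_n=-k_nu_nu_{n+1}u_{n+2}$ for $u_n$ whenever $n$ is not growing. When $n$ is growing, this equation holds automatically because $2F_nu_{n+3}=F_{n+1}u_n$. We call the result the *frozen solution*. If the growing shells are of order $t^{1/2}$, its steady shells are of order one and its decaying shells are of order $t^{-1/2}$.

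Self-similar growth, $u_{s_j}^2=T_jt$, requires $\rho_j^2=T_j/T_{j+1}$. This is the boundary value problem

$$
h(r_j,r_{j+1})=\frac1{r_{j-1}}\quad(0\le j<m),\qquad h(r,r')=R(r)^2\,[1+r(7-8r')]+8r-7 .\tag{6}
$$

We show that it has exactly one solution with all $r_j\ge1/4$. For $r\ge1/4$, the function $h$ is nonincreasing in $r'$, and it is increasing in $r$ if $r'\le7/8$. Moreover,

$$
h(\tfrac25,\tfrac14)=-\tfrac{37}{15}<-2,\quad h(\tfrac23,\tfrac23)=\tfrac{1165}{441}>\tfrac52,\quad h(\tfrac34,\tfrac23)=\tfrac{119}{25}>4,\quad h(\tfrac12,\tfrac14)=\tfrac12<\tfrac43 .
$$

The first inequality forces all $r_j>2/5$. The second gives $r_j<2/3$ for $j\ge1$, by induction downward from $r_m$. The last two then give $r_0<3/4$, and $r_j>1/2$ for $1\le j<m$. Any solution is thus interior to the box
$$\mathcal B=[\tfrac25,\tfrac34]\times[\tfrac12,\tfrac23]^{m-1}.$$

The same inequalities show that solving the $j$th equation for $r_j$, with its neighbours given, defines a map of $\mathcal B$ into itself. We have
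$$h_r=2RR'[1+r(7-8r')]+R^2(7-8r')+8,\qquad |h_{r'}|=8rR^2 .$$
On $[\frac12,\frac34]$ we have $R\ge1$ and $RR'=24(4r-1)/(2r+1)^3\ge3$, so $h_r\ge62/3$ when $r'\le2/3$. For $j\ge1$ this gives

$$
|h_{r'}|+r_{j-1}^{-2}\le\tfrac{1600}{147}+\tfrac{25}4<\tfrac56h_r .\tag{7}
$$

For $j=0$ the right side of (6) is constant, and again $|h_{r'}|<\frac56h_r$. Indeed, $|h_{r'}|\le384/25$ for $r_0\ge1/2$, while $|h_{r'}|\le4$ and $h_r\ge8$ for $r_0\le1/2$. The map is therefore a contraction in the maximum norm with constant $5/6$. From now on $r=(r_j)$ denotes its fixed point.

By (5) and (6), all $T_j$ are positive. Set $U_{s_j}=T_j^{1/2}$, and take the other $U_n$ from the frozen solution. For $s_0=4$, the budget of shell 1 is $2\varepsilon-\frac83g_0=U_1^2=16T_0$, which fixes $g_0=3\varepsilon/(60-64r_0)$.

The exponents follow from the behaviour of $r$ away from the boundaries. A constant $r_*\in[\frac12,\frac23]$ solves the interior equations (6) precisely when $r_*R(r_*)^2=1$. This is (2), with $r_*=\rho_*^{-2}\approx0.605$. By (7),
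$$|r_j-r_*|\le\tfrac56\max(|r_{j-1}-r_*|,|r_{j+1}-r_*|),\qquad 1\le j\le m-2 .$$
Iteration gives

$$|r_j-r_*|\le\tfrac14\big(\tfrac56\big)^{\min(j,\,m-1-j)}.\tag{8}$$

In particular, $\sum_j|r_j-r_*|\le3$ for every $N$. From $u_n/u_{n+3}=2F_n/F_{n+1}$ and (4),

$$
\frac{U_{s_j}}{U_{s_j+3}}=\rho_j,\qquad\frac{U_{s_j+1}}{U_{s_j+4}}=\frac8{2+\rho_j},\qquad\frac{U_{s_j-1}}{U_{s_j+2}}=\frac{8-2\rho_j}{\rho_j},\qquad\rho_j=R(r_j).
$$

Any ratios left over at the lowest shells equal $4$ or $4/3$. Taking products gives the three power laws of (B). Likewise $2\nu U_N^2=g_0\prod_{j<m} r_j\asymp\varepsilon\rho_*^{-2m}$, which is the stated dissipation rate.

It remains to prove that solutions of (1) converge to this profile. As for high energy states of oscillator chains damped at the boundary [11], we separate a slow drift from fast damped oscillations. Since (1) is autonomous, we may start at a large time $t_0$. Put $z=t^{-1/2}$ and $x_j=zu_{s_j}$.

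All estimates are made on an interval $[t_0,t_1)$ on which the slow variables stay within a small distance $\delta$ of their limiting values and the fast remainder obeys a stated bound. The constants $c,C,\alpha>0$ may depend on $N,k_0,\nu,\varepsilon$, but not on $\delta,t_0,t_1$.

Consider first the slow drift. Suppose that

$$\frac{d}{dt}u_{s_j}^2=T_j+O(z),\tag{9}$$

where $T_j$ is evaluated from (4) and (5) with the current ratios $\rho_j$, and with $g_0$ replaced by a quantity $q(t)$ close to its profile value.

Equation (5) has the form $T=Mg$ with a constant tridiagonal matrix $M$. Its diagonal is positive and its off-diagonal entries are $1/3$ and $-8/3$, so the three-term recursion for determinants gives $\det M>0$. Define
$$\Phi=M^{-1}(u_{s_0}^2,\dots,u_{s_m}^2),\qquad\phi=\Phi_0/t,\qquad y_j=\Phi_{j+1}/\Phi_j .$$
Near the profile, $(\phi,y)$ are smooth coordinates for $x$. With the boundary conventions of (5) applied to $y$,

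$$
R(y_j)^2-\rho_j^2=\frac{h(y_j,y_{j+1})-1/y_{j-1}}{1+y_j(7-8y_{j+1})}.\tag{10}
$$

The ratios $\rho_j$ are thus functions of $y$, and (9) becomes

$$
t\dot\phi=q-\phi+O(z),\qquad t\dot y=\frac q\phi Y(y)+O(z),\qquad Y_j=(\gamma(\rho_j)-y_j)\prod_{i<j}\frac{\gamma(\rho_i)}{y_i}.\tag{11}
$$

By (10), $Y_j$ is a smooth negative multiple of $h(y_j,y_{j+1})-1/y_{j-1}$. Hence $Y(r)=0$. By (7), the Jacobian at $r$ is strictly diagonally dominant with negative diagonal, so its eigenvalues have negative real parts. Since $q/\phi$ is close to one, a quadratic Lyapunov function gives

$$|y-r|\le C\big(|y(t_0)-r|+t_0^{-1/2}\big)(t/t_0)^{-\alpha}.\tag{12}$$

Consider next the fast oscillations. For a growing shell $s$, the nonlinear terms in the equations of the two shells above it are

$$
\begin{aligned}
\dot u_{s+1}&=\tfrac12k_s(4u_{s+3}-u_s)\,u_{s+2}-\tfrac14k_su_s\,u_{s-1},\\
\dot u_{s+2}&=4k_su_{s+3}\,u_{s+4}-\tfrac12k_s(2u_{s+3}+u_s)\,u_{s+1}.
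\end{aligned}\tag{13}
$$

These formulas also cover the lowest shells, with $u_n=0$ for $n\le0$. Let $v$ list the steady and decaying velocities in increasing order, omitting $u_2$ when $s_0=4$. Their mutual coupling is $z^{-1}L(x)v$, where $L$ is tridiagonal with zero diagonal. Because $0<\rho_j<4$, its superdiagonal is positive and its subdiagonal is negative.

Let $\Pi$ and $\Pi'$ project on the last and the first component. Suppose that

$$
\dot w=\big(z^{-1}L(x)-\nu\Pi-\kappa(t)\Pi'\big)w+e,\tag{14}
$$

with $0\le\kappa\le Ct$, $|\dot x|\le C/t$ and $|e|\le C(\delta+z)|w|+Cz^l$. We claim that, for small $\delta$ and large $t_0$,

$$|w(t_0)|\le t_0^{-l/2}\quad\Longrightarrow\quad|w(t)|\le Cz^l.\tag{15}$$

The proof uses a modified energy, as in the method of hypocoercivity [12]. The sign pattern of $L$ gives a smooth positive diagonal matrix $K(x)$, with last entry one, such that $KL$ is skew-symmetric. An eigenvector of $L-\Pi$ with eigenvalue $\lambda$ then satisfies $(\mathrm{Re}\lambda)\,w^*Kw=-|w_N|^2$. Here $w_N\ne0$, since otherwise the tridiagonal recursion gives $w=0$.

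Thus $L-\Pi$ is stable. At the profile there is consequently a symmetric $G$ with $(L-\Pi)^TG+G(L-\Pi)=-I$. For nearby $x$ it satisfies $2w^TGLw\le-\frac12|w|^2+Cw_N^2$.

For small $\theta>0$, the form $\mathcal E=w^T(K+\theta zG)w$ is equivalent to $|w|^2$ and obeys

$$
\dot{\mathcal E}\le-(2\nu-C\theta)w_N^2-\big(\tfrac\theta2-Cz\big)|w|^2-c\kappa|\Pi'w|^2+C\theta z\kappa|\Pi'w||w|+C|w||e| .
$$

The two terms containing $\kappa$ sum to at most $C\theta^2|w|^2$, because $\kappa z^2\le C$. Fix $\theta$ small, then $\delta$ small and $t_0$ large. We obtain $\dot{\mathcal E}\le-c\mathcal E+Cz^{2l}$, which proves (15).

The cases $s_0=2,3$ now follow. Let $\bar v(x,z)$ be the frozen solution. Its steady components are smooth nonzero functions of $x$, and its decaying components are $z$ times such functions. Put $w=v-\bar v$ and assume $|w|\le\delta z$.

Each term in $\dot u_{s_j}$ is a product of a steady and a decaying velocity. Hence $\dot x=O(z^2)$ and $d\bar v/dt=O(z^2)$. The difference of the forcing terms is $-\kappa\Pi'w$ with $\kappa=\varepsilon/(u_1\bar v_1)$, and $0<\kappa\le Ct$ since $|\bar v_1|\ge cz$. Thus (14) holds with $l=2$, and $|w|\le Cz^2$ provided $|w(t_0)|<1/t_0$.

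The transfers therefore differ from their frozen values by $O(z)$. This is (9), with $q=\varepsilon$ for $s_0=2$ and $q=\varepsilon/2$ for $s_0=3$. Equations (11) and (12) give decay bounds for $y-r$ and $\phi-q$. If $t_0$ is large and the slow variables start close enough to their limits, all these bounds are strictly better than the assumed ones. Hence $t_1=\infty$ and the limits in (B) hold. The conditions on the initial data are open.

The case $s_0=4$, which includes $N=20$, is more delicate. Here the forced shell has to be held at the threshold $u_1=4u_4$, and it oscillates about that value with only algebraic damping. Add $\Delta=u_1-4u_4$ and $u_2$ to the slow variables, so that $X=(x,\Delta,u_2)$, and assume $|\Delta|\le\delta$. By (13),

$$
\dot v=z^{-1}(Av+f),\qquad\dot u_2=-\tfrac12k_1\Delta u_3,\qquad A=L(x)-z\nu\Pi .
$$

The only nonzero component of $f$ is the first, $-\frac12k_1(6x_0+z\Delta)u_2$. The matrix $L$ has even order and nonzero off-diagonal entries, so it is invertible.

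The vector $v^{(0)}=-A^{-1}f$ is smooth in $(X,z)$ and linear in $u_2$, and $\partial_\Delta v^{(0)}=O(z)$. Its decaying components are $O(z)$, because $L$ exchanges steady and decaying components. Write the slow equations as $\dot X=S(X,z,v)$. Then $S$ is smooth at $z=0$, and $S(X,z,v^{(0)})$ is $O(z)$, with $x$ component $O(z^2)$.

We improve this approximation twice by setting
$$
v^{(i+1)}=v^{(0)}+zA^{-1}D_iv^{(i)},\qquad D_i=S(X,z,v^{(i)})\cdot\partial_X-\tfrac12z^3\partial_z,\qquad i=0,1,
$$
and we define $D_2$ by the same formula. In turn,
$$
v^{(1)}-v^{(0)}=O(z^2),\qquad D_1v^{(1)}-D_0v^{(0)}=O(z^2),
$$
$$
v^{(2)}-v^{(1)}=O(z^3),\qquad D_2v^{(2)}-D_1v^{(1)}=O(z^3).
$$
Each remainder is the indicated power of $z$ times a smooth function, so it may be differentiated.

Let $w=v-v^{(2)}$ and assume $|w|\le z^2$. Then $\dot x=O(z^2)$, and (14) holds with $\kappa=0$ and
$$e=D_1v^{(1)}-D_2v^{(2)}-\partial_Xv^{(2)}\,[S(X,z,v)-S(X,z,v^{(2)})].$$
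The $x$, $\Delta$ and $u_2$ components of the bracket are $O(z|w|)$, $O(|w|)$ and $O(\delta|w|)$. Since $\partial_\Delta v^{(2)}=O(z)$, estimate (15) applies with $l=3$. It gives $w=O(z^3)$ provided $|w(t_0)|<t_0^{-3/2}$. Consequently,

$$\dot v=D_0v^{(0)}+O(z^2)=\mu v+O(z^2),\qquad\mu:=\dot u_2/u_2=O(z).\tag{16}$$

This is accurate enough to find the sign of the damping. Put $\eta=\Delta/u_4=O(z)$. Until (19), the sign $\simeq$ means equality up to $O(z^2)$.

By (16), the left side of (3) is $\simeq2\mu u_n^2$ on the steady shells and $\simeq0$ on the decaying shells. The actual transfers therefore satisfy
$$g_m\simeq2(\nu+\mu)u_N^2,\qquad g_j\simeq\frac{g_{j+1}}{\gamma(\rho_j)}+2\mu u_{s_j+1}^2 .$$
The second equation in (13) gives $u_{s_j+4}\simeq\frac18(2+\rho_j)u_{s_j+1}$ and $u_5\simeq\frac18(6+\eta)u_2$. Hence
$$g_0\simeq u_5^2\,[\nu\chi(y)+\mu\psi(y)]$$
with smooth positive functions $\chi$ and $\psi$. Define
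$$q=\tfrac9{16}\nu\chi u_2^2,\qquad\beta=\tfrac3{16}\nu\chi,\qquad\omega=\tfrac3{32}\psi .$$

Exactly, $F_1=(2+\eta/2)F_2$. The budgets of shells 2 and 3 are $2\mu u_2^2=\eta F_2/2$ and $F_1+F_2\simeq2g_0$. It follows that

$$
2\mu=\beta\eta+O(\eta^2+z^3),\qquad g_0\simeq q\big[1+(\tfrac13+\omega)\eta\big],\qquad F_2\simeq\tfrac23g_0-\tfrac19q\eta .\tag{17}
$$

In particular (9) holds, and with it (11) and (12).

The budget of shell 5 gives $a_0\simeq\rho_0(g_0-2\mu u_5^2)/(4-\rho_0)$. Put
$$\tau(y)=\frac53-\frac{2\rho_0}{4-\rho_0}=\frac{7-8\gamma(\rho_0)}3 .$$
Near the profile $\tau>1/3$, since $r_0<3/4$. The budgets of shells 1 and 4 become

$$
\frac{d}{dt}u_1^2\simeq2\varepsilon-\tfrac83q-B_1\eta,\qquad\frac{d}{dt}u_4^2\simeq q\tau+B_2\eta,\tag{18}
$$

where
$$B_1=\tfrac83q\big(\tfrac5{12}+\omega\big)>0,\qquad B_2=q\big(\tfrac\tau3-\tfrac19+\tau\omega\big)+\frac{2\rho_0\beta u_5^2}{4-\rho_0}>0 .$$

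Replace $u_2$ by the coordinate $\xi=\log[q(\frac83+16\tau)/2\varepsilon]$, which vanishes at the profile. Use the identity $2u_1\dot\Delta=\frac{d}{dt}u_1^2-4(4+\eta)\frac{d}{dt}u_4^2$, together with (11), (17) and (18). With $B=B_1+16B_2+4q\tau>0$, the result is

$$
\begin{aligned}
\dot\Delta&=\frac{\varepsilon}{u_1}(1-e^\xi)-\frac{B}{2u_1u_4}\Delta+O(z^3),\\
\dot\xi&=\frac{\beta}{u_4}\Delta+O\big(z^2(\Delta^2+|y-r|)+z^3\big).
\end{aligned}\tag{19}
$$

This is an oscillator with frequency of order $t^{-1/2}$ and positive damping of order $t^{-1}$. For a new small $\theta>0$, set
$$V=\tfrac12\Delta^2+\frac{\varepsilon}{4\beta}(e^\xi-1-\xi)+\theta z\xi\Delta,$$
which is equivalent to $\Delta^2+\xi^2$. The leading cross terms in $\dot V$ cancel, since $1/(4u_4)-1/u_1=O(z^2|\Delta|)$. What remains is

$$
\dot V=-\frac{B\Delta^2}{2u_1u_4}+\theta z\Big(\frac{\beta\Delta^2}{u_4}-\frac{\varepsilon\xi(e^\xi-1)}{u_1}\Big)+O\big(z^2V^{1/2}(V+|y-r|+z)\big).
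$$

Taking first $\theta$ and then $\delta$ small gives
$$t\dot V\le-cV+C(|y-r|^2+t^{-1}).$$
By (12), $\Delta$ and $\xi$ decay as a power of $t/t_0$. So does the deviation of $q$ from its profile value and, by (11), that of $\phi$. The prefactors are at most $C$ times the sum of the initial deviations and $t_0^{-1/2}$. As before, the assumed bounds are strictly improved on an open set of initial data, so $t_1=\infty$. This completes the proof of (B).

To prove (C), shift the shell numbers so that the forced shell is number 1. Then $s_0=4$, and we extend the notation to $j=-1$ with $s_{-1}=1$. The shells below the forced one are bounded. Applying (3) from the bottom upward shows that $F_n$ has time average zero for $n\le0$. The total energy budget shows that $\nu u_N^2$ has a time average.

From the top downward we have the exact relations
$$
g_m=2\nu u_N^2+\frac{d}{dt}u_N^2,\qquad b_j=\frac{2}{2+\rho_j}\Big(2g_{j+1}+\frac{d}{dt}u_{s_j+2}^2\Big),
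$$
$$
a_j=\tfrac12\rho_jb_j,\qquad g_j=2b_j-a_j+\frac{d}{dt}u_{s_j+1}^2 .
$$
Each transfer is thus a linear combination of $\nu u_N^2$ and of derivatives of bounded functions, with coefficients smooth in the $\rho_j$. The hypotheses and (1) give $\dot\rho_j=O(t^{-1/2})$. Integration by parts then shows that the derivative terms have zero average. The averaged transfers therefore obey the frozen relations, with the limiting ratios $\rho_j>0$.

The averaged budget of a growing shell is
$$U_{s_j}^2=g_j\Big(1+\frac4{2+\rho_{j-1}}\Big)-2a_j,\qquad0\le j\le m .$$
Here $a_m=0$, and for $j<m$ the transfer $a_j$ is a positive multiple of $g_{j+1}$. Downward induction gives $g_j>0$, and (4) then gives $r_j>1/4$ for $0\le j<m$. The budgets of shells 2 and 3 give $U_1=4U_4$ and $\sigma=0$. Hence $(r_j)$ is the unique solution of (6), and the budget of shell 1 fixes $g_0$. This proves (C).

The mechanism can now be read off. By (4), a constant transfer corresponds to $\rho_j=2$, which is Kolmogorov scaling. In the growing state every third shell keeps a share of the flux proportional to the energy it already holds, and (2) is the condition for this to be self-similar. The flux falls off as $k^{-2\zeta_+}$.

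The geometric mean $|u_{n-1}u_nu_{n+1}|^{1/3}$ used in [5] tends to a constant in time, although the energy diverges. Its spectral exponent is $(1+2\zeta_+)/3\approx0.4138$, whereas helicity equipartition would give $1/2$. The exponent $\zeta_-$ is close to the helicity cascade value $2/3$ but differs from it. By (8), these deviations persist as $N\to\infty$, unlike the finite size corrections of [6].

In conclusion, damping a single outermost shell rules out statistical equilibrium for every solution. In the real model the equilibrium is replaced by a self-similar state with exactly computable non-Kolmogorov exponents. The attraction proved here is local, and it is restricted to real velocities and forcing on the first shell. For $n_0=4$ we have proved only the uniqueness statement (C). No stability against complex perturbations is claimed, and the state may well be a saddle in the complex model, as the Kolmogorov fixed point is. The simulation in [5] used complex forcing and covered an energy change of about one percent, so it does not test the asymptotic exponents.

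&nbsp;

[1] R. Fjørtoft, Tellus **5**, 225 (1953).

[2] E. B. Gledzer, Sov. Phys. Dokl. **18**, 216 (1973); M. Yamada and K. Ohkitani, J. Phys. Soc. Jpn. **56**, 4210 (1987).

[3] E. Leveque and Z.-S. She, Phys. Rev. Lett. **75**, 2690 (1995).

[4] N. Schörghofer, L. Kadanoff and D. Lohse, Physica D **88**, 40 (1995).

[5] P. D. Ditlevsen, Phys. Fluids **9**, 1482 (1997); arXiv:chao-dyn/9811009.

[6] V. S. L'vov, I. Procaccia and D. Vandembroucq, arXiv:chao-dyn/9803014.

[7] J. C. Bowman et al., Physica D **218**, 1 (2006); U. Frisch et al., Phys. Rev. Lett. **101**, 144501 (2008).

[8] J. Bedrossian and K. Liss, arXiv:2206.02240; J. Bedrossian, A. Blumenthal, K. Callis and K. Liss, arXiv:2407.16592.

[9] V. S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia and D. Vandembroucq, Phys. Rev. E **58**, 1811 (1998).

[10] L. Biferale, A. Lambert, R. Lima and G. Paladin, Physica D **80**, 105 (1995); L. Kadanoff, D. Lohse, J. Wang and R. Benzi, Phys. Fluids **7**, 617 (1995).

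[11] M. Hairer and J. C. Mattingly, arXiv:0712.3884; J.-P. Eckmann and C. E. Wayne, arXiv:1907.12632.

[12] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).
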